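\documentclass{amsart}
\usepackage{amssymb, amsmath}

\title[Variation of the canonical height: a short proof]{A short proof of Ingram's theorem on the variation of the canonical height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\h}{\hat{h}}
\newcommand{\hl}{\hat{\lambda}}
\newcommand{\kbar}{\overline{k}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{abstract}
Ingram showed that, in a family of polynomials over a curve $X$ defined over a number field, the canonical height of a marked point agrees up to $O(1)$ with the Weil height of a $\QQ$-divisor on $X$. We give a short proof which uses no expansions or neighbourhoods at the degenerate parameters. The lower bound is a single inequality, valid for all polynomials, combined with the functoriality of heights. The upper bound is an estimate for the coefficients of a Laurent polynomial. We also recover the comparison of local heights at each place.
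\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a number field and $K=k(X)$ is the function field of a smooth, projective, geometrically irreducible curve $X/k$. A point $P$ on an elliptic curve $E/K$ has a N\'{e}ron--Tate height, and so do almost all of its specializations. Silverman \cite{silverman} compared these heights asymptotically, and Tate \cite{tate} proved that $t\mapsto\h_{E_t}(P_t)$ is, up to a bounded function, a Weil height on $X$ for a $\QQ$-divisor of degree $\h_E(P)$.

For a rational function $f\in K(z)$ of degree $d\geq 2$, the place of the N\'{e}ron--Tate height is taken by $\h_f(P)=\lim_{n\to\infty} d^{-n}h(f^n(P))$. Call and Silverman \cite[Theorem~4.1]{call-silv} established the asymptotic
\begin{equation}\label{eq:cs}
\h_{f_t}(P_t)=\h_f(P)h(t)+o(h(t))
\end{equation}
for any height $h$ of degree $1$ on $X$. For polynomials, Ingram \cite[Theorem~1]{ingram} obtained the full counterpart of Tate's theorem. Our purpose is to give a simpler proof of that result.

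\begin{theorem}[Ingram]\label{th:main}
Suppose that $f\in K[z]$ has degree $d\geq 2$ and that $P\in\PP^1(K)$. For some $D=D(f,P)\in\Pic(X)\otimes\QQ$ with $\deg D=\h_f(P)$, we have
\[\h_{f_t}(P_t)=h_D(t)+O(1)\]
on $X(\kbar)$. Once the Weil height $h_D$ is chosen, the bound depends on $f$ and $P$ alone.
\end{theorem}

As usual, the finitely many $t$ at which the left side is undefined are ignored. The divisor is the one in \cite{ingram}: it is $0$ if $P=\infty$, and otherwise it is the limit of $d^{-n}$ times the polar divisor of $f^n(P)$. As observed there, the theorem sharpens \eqref{eq:cs}.

\begin{corollary}[Ingram]\label{cor:main}
For polynomial $f$, the error term in \eqref{eq:cs} is $O(h(t)^{1/2})$ as $h(t)\to\infty$, and it is $O(1)$ if $X=\PP^1$.
\end{corollary}

The proof in \cite{ingram} constructs a B\"{o}ttcher coordinate at each point of $\Supp(D)$, proves its convergence at every place, and treats the case $D=0$ by a theorem of Benedetto \cite{benedetto}. The simplest earlier proof that we know is the one-variable case of Ingram's later paper \cite{ingram-several}, which avoids these steps. It still divides the curve, at each place, into three kinds of region: discs about $\Supp(D)$, discs about the other degenerate parameters, and the rest. It uses convergent Laurent expansions, the archimedean and non-archimedean maximum principles, and a further argument, based on Eisenstein's theorem, to show that almost all places contribute no error. Favre and Gauthier \cite{fg}, \cite[\S4.4]{fg-book} prove by a finer local analysis that, when $D\neq 0$, a multiple of $\h_{f_t}(P_t)$ comes from a continuous adelic metric. Versions of Theorem~\ref{th:main} for certain rational functions are given in \cite{ght} and \cite{dm}.

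Our proof does not divide the curve into regions, and it treats all places, and the case $D=0$, together. It has two steps. First, every monic polynomial $f=z^d+a_{d-1}z^{d-1}+\cdots+a_0$ over $\kbar$ satisfies
\[\h_f(z)\geq 2h(1:a_0:\cdots:a_{d-1}:z)-h(1:a_0^2:\cdots:a_{d-1}^2:z)-2\log (2d).\]
Over $K$, the local form of this inequality has no constant term, and it is an equality at every point of $X$ when $z$ is a late enough iterate of $P$. Functoriality of heights then gives the lower bound. Second, we choose a map $g:X\to\PP^1$ such that $D$ is a multiple of $g^*(\infty)$ and \emph{every} degenerate parameter lies over $0$ or $\infty$. The characteristic polynomial of $f^n(P)$ over $k(g)$ then has Laurent polynomials as coefficients. These are controlled by their values at roots of unity, where nothing degenerates, and this gives the upper bound.

Several ingredients come from earlier work. The escape estimate in Lemma~\ref{lem:lower} is standard; see \cite{baker-hsia, ingram}. The use of Riemann--Roch to realize a multiple of $D$ as a polar divisor is from \cite{ingram}. So is the idea that a bound $e^{O(d^n)}$ on a circle makes poles of order $o(d^n)$ harmless, which is applied there on small discs. Lemma~\ref{lem:growth} is a crude form of the classical Bernstein--Walsh inequality, and for $X=\PP^1$ specializations are bounded through the coefficients of the iterates in \cite[\S2]{ingram-polarized}. What we add is the inequality above and the global choice of $g$, which together remove the local analysis.

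Theorem~\ref{th:main} is proved in Sections~\ref{sec:heights}--\ref{sec:proof}. The only results quoted there, beyond basic algebra, are Riemann--Roch and the standard properties of Weil heights. In Section~\ref{sec:local} we also recover Ingram's local refinement, stated here in terms of the local canonical heights $\hl_{f,v}$ of Section~\ref{sec:heights}.

\begin{theorem}[Ingram]\label{th:local}
Suppose that $P\neq\infty$, and write $D(f,P)=\delta g^*(\infty)$ with $g\in K$ non-constant and $\delta\geq 0$ rational. The function
\[\Delta_v(t)=\hl_{f_t,v}(P_t)-\delta\log^+|g(t)|_v\]
of the non-degenerate parameter $t\in X(\kbar_v)$ is bounded for each place $v$ of $k$, and is identically zero for all but finitely many $v$. It extends to a neighbourhood of each point of $\Supp(D)$ as a harmonic function if $v$ is archimedean, and as a constant otherwise.
\end{theorem}

\section{Local and global heights}\label{sec:heights}

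Let $L$ be a field with an absolute value $|\cdot|_v$. We write $(c)_v=c$ if $v$ is archimedean and $(c)_v=1$ if not. For a tuple $\Phi$ of elements of $L$, let $|\Phi|_v$ be the largest absolute value of an entry.

Let $f=a_dz^d+\cdots+a_0\in L[z]$ have degree $d\geq 2$, and put $C=(d+1)_v|(1,a_0,\dots,a_d)|_v$. The triangle inequality gives
\[C\max\{1,|f(z)|_v\}\leq \left(C\max\{1,|z|_v\}\right)^d,\]
so the non-negative sequence $d^{-n}\log(C\max\{1,|f^n(z)|_v\})$ is non-increasing. Hence
\begin{equation}\label{eq:trivial}
|f^n(z)|_v\leq \left(C\max\{1,|z|_v\}\right)^{d^n},
\end{equation}
and the \emph{local canonical height}
\[\hl_{f,v}(z)=\lim_{n\to\infty}d^{-n}\log^+|f^n(z)|_v\]
exists. It is non-negative and satisfies $\hl_{f,v}(f(z))=d\,\hl_{f,v}(z)$.

To bound it from below, set $b_i=a_i^{d-1}a_d^{1-i}$ and
\[\Phi_j(f,z)=\left(1,\ b_0^j,\ \dots,\ b_{d-1}^j,\ a_dz^{d-1}\right)\qquad (j=1,2).\]

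\begin{lemma}\label{lem:lower}
For every $z\in L$,
\[(d-1)\hl_{f,v}(z)\geq 2\log|\Phi_1(f,z)|_v-\log|\Phi_2(f,z)|_v-2(d-1)\log(2d)_v.\]
If $v$ is non-archimedean, then equality holds with $f^n(z)$ in place of $z$, for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Replacing $f$ by its conjugate $y\mapsto cf(y/c)$, and $z$ by $cz$, changes neither $\hl_{f,v}(z)$ nor $\Phi_j(f,z)$. Taking $c^{d-1}=a_d$ in a valued extension of $L$, we may assume that $f$ is monic. With $A=|(1,a_0,\dots,a_{d-1})|_v$, the inequality becomes
\[\hl_{f,v}(z)\geq\mu(z)-2\log(2d)_v,\qquad\text{where}\quad \mu(z)=\log\frac{\max\{A,|z|_v\}^2}{\max\{A^2,|z|_v\}}.\]
If $|z|_v\leq (2d)_vA$, then $\mu(z)\leq 2\log(2d)_v$, and this is clear.

Suppose that $|z|_v>(2d)_vA$. Then $\mu(z)\leq\log|z|_v$, and
\begin{equation}\label{eq:escape}
\left|\frac{f(z)}{z^d}-1\right|_v\leq \frac{(d)_vA}{|z|_v}<\frac{1}{(2)_v}.
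\end{equation}
Thus $|f(z)|_v\geq |z|_v^d/(2)_v\geq|z|_v$, so \eqref{eq:escape} holds along the whole orbit of $z$. Telescoping gives the required bound:
\begin{equation}\label{eq:telescope}
\hl_{f,v}(z)=\log|z|_v+\sum_{n\geq 0}d^{-n-1}\log\left|\frac{f^{n+1}(z)}{f^n(z)^d}\right|_v\geq \log|z|_v-\log(2)_v.
\end{equation}

Now let $v$ be non-archimedean. If $|f^n(z)|_v\leq A$ for all $n$, then $\hl_{f,v}$ and $\mu$ both vanish on the orbit. Otherwise $|f^m(z)|_v>A$ for some $m$, and \eqref{eq:escape} gives $|f^n(z)|_v=|f^m(z)|_v^{d^{n-m}}>A^2$ for $n>m$. For these $n$, both $\hl_{f,v}(f^n(z))$ and $\mu(f^n(z))$ equal $\log|f^n(z)|_v$.
\end{proof}

We will apply the lemma to two kinds of absolute value. A point $\beta\in X(\kbar)$ gives the absolute value $|u|_\beta=e^{-\ord_\beta(u)}$ on $K$. The polar divisor of $u\in K$ is $u^*(\infty)=\sum_\beta\log^+|u|_\beta\,(\beta)$, and its degree is the height of $u$.

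A place $v\in M_k$ gives an absolute value on $\kbar_v$ extending a standard one on $\QQ$, and we fix an embedding $\kbar\subseteq\kbar_v$. Given functions $\psi_v$ and a point $t\in X(\kbar)$ with conjugates $t_1,\dots,t_e$ over $k$, \emph{summing over all places} means forming
\[\sum_{v\in M_k}\frac{[k_v:\QQ_v]}{[k:\QQ]}\cdot\frac{\psi_v(t_1)+\cdots+\psi_v(t_e)}{e}.\]
Let $\Phi=(1,u_1,\dots,u_m)$ have entries in $K$. Away from the poles of the $u_i$, summing $\log|\Phi(t)|_v$ over all places gives the Weil height $h(\Phi(t))$ in $\PP^m$. The morphism $\Phi:X\to\PP^m$ pulls the first coordinate hyperplane back to $E=\sum_\beta\log|\Phi|_\beta\,(\beta)$, so the functoriality of heights gives
\begin{equation}\label{eq:functorial}
h(\Phi(t))=h_E(t)+O(1).
\end{equation}
Also, $h_E$ is linear in $E$ up to $O(1)$. For both facts see \cite[Theorem~B.3.2]{hs}.

The next lemma provides the map $g$ described in the introduction.

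\begin{lemma}\label{lem:g}
Let $D\geq 0$ be a $\QQ$-divisor on $X$ defined over $k$, and let $Z\subseteq X(\kbar)$ be finite. There are a non-constant $g\in K$ and a rational $\delta\geq 0$ such that $D=\delta g^*(\infty)$ and $g(Z)\subseteq\{0,\infty\}$.
\end{lemma}

\begin{proof}
If $D=0$, let $g_0\in K$ be any non-constant function. If $D\neq 0$, then by Riemann--Roch some positive multiple of $D$ is an integral divisor without base points. Since $k$ is infinite, this multiple is the polar divisor of some $g_0\in K$. In either case, choose a non-constant $q\in k[x]$ vanishing on $g_0(Z)\setminus\{\infty\}$, and put $g=q(g_0)$. Then $g(Z)\subseteq\{0,\infty\}$ and $g^*(\infty)=\deg(q)\,g_0^*(\infty)$.
\end{proof}

\section{Growth estimates}\label{sec:growth}

Fix a non-constant $g\in K$, and let $r=[K:k(g)]$. If $u\in K$ has poles only where $g$ is $0$ or $\infty$, put
\[\|u\|_v=\sup\left\{|u(s)|_v: s\in X(\kbar_v),\ |g(s)|_v=1\right\}.\]
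This number and the orders of the poles control $u$ everywhere.

\begin{lemma}\label{lem:growth}
Let $u\in K$ satisfy $u^*(\infty)\leq l\,g^*(0)+m\,g^*(\infty)$, with integers $l,m\geq 0$. Then $\|u\|_v$ is finite for every $v\in M_k$, and is at most $1$ for all but finitely many $v$. For all $t\in X(\kbar_v)$ with $g(t)\neq 0,\infty$,
\[|u(t)|_v\leq 2r(l+m+1)\,\|u\|_v\max\left\{|g(t)|_v^{m},\ |g(t)|_v^{-l}\right\}.\]
\end{lemma}

\begin{proof}
Let $T^r+B_1(g)T^{r-1}+\cdots+B_r(g)$ be the characteristic polynomial of $u$ over $k(g)$, that is, the norm of $T-u$. The function $g^lu$ is regular where $g\neq\infty$, so it is integral over $k[g]$, and hence $x^{lj}B_j(x)\in k[x]$. Likewise $g^{-m}u$ is integral over $k[1/g]$, and $x^{-mj}B_j(x)\in k[1/x]$. Therefore
\[B_j(x)=\sum_{i=-lj}^{mj}c_{ij}x^i,\qquad c_{ij}\in k.\]
For $x\in\kbar_v^{\,*}$, the norm specializes to the product over the fibre, with multiplicities:
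\begin{equation}\label{eq:fibre}
T^r+B_1(x)T^{r-1}+\cdots+B_r(x)=\prod_{g(s)=x}\left(T-u(s)\right).
\end{equation}
By the usual bound on the roots of a monic polynomial,
\begin{equation}\label{eq:roots}
|u(t)|_v\leq (2)_v\max_{1\leq j\leq r}|B_j(g(t))|_v^{1/j}.
\end{equation}
This shows that $\|u\|_v$ is finite, and that $\|u\|_v\leq 1$ if $v$ is non-archimedean and all the $c_{ij}$ are $v$-integral.

Now fix $v$, and choose a prime $p>(l+m)r$, with $|p|_v=1$ if $v$ is non-archimedean. For any root of unity $\zeta$, \eqref{eq:fibre} gives $|B_j(\zeta)|_v\leq\binom{r}{j}\|u\|_v^j$. The exponents occurring in $B_j$ are distinct modulo $p$, so
\[|c_{ij}|_v=\Bigl|\frac1p\sum_{\zeta^p=1}B_j(\zeta)\zeta^{-i}\Bigr|_v\leq (r\|u\|_v)^j.\]
Since $B_j$ has at most $(l+m)j+1\leq(l+m+1)^j$ terms, we get
\[|B_j(x)|_v^{1/j}\leq r(l+m+1)\|u\|_v\max\left\{|x|_v^m,|x|_v^{-l}\right\},\]
and \eqref{eq:roots} completes the proof.
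\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $P=\infty$, all the canonical heights vanish and we take $D=0$. So let $P\in K$, and write $P_n=f^n(P)$ and $f=a_dz^d+\cdots+a_0$. Let $Z\subseteq X(\kbar)$ be the finite set of poles of $P,a_0,\dots,a_d$ and $1/a_d$; these are the \emph{degenerate} parameters. All poles of all the $P_n$ lie in $Z$, so
\begin{equation}\label{eq:D}
D=\lim_{n\to\infty}d^{-n}P_n^*(\infty)=\sum_{\beta\in Z}\hl_{f,\beta}(P)\,(\beta)
\end{equation}
is an effective real divisor of degree $\h_f(P)$.

For $t\in X(\kbar)\setminus Z$, the polynomial $f_t$ has degree $d$, and $f_t^n(P_t)=P_n(t)$. Only a finite set of places, independent of $n$, contributes to $h(P_n(t))$. Thus summing $\hl_{f_t,v}(P_t)$ over all places gives $\h_{f_t}(P_t)$. Finitely many $t$ may be discarded without affecting the theorem.

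\smallskip
\emph{The lower bound.} Choose $N$ so large that Lemma~\ref{lem:lower} is an equality for $z=P_N$ at every $\beta\in Z$. Put $\Phi_j=\Phi_j(f,P_N)$ and $E_j=\sum_\beta\log|\Phi_j|_\beta\,(\beta)$. These divisors are supported on $Z$, so the choice of $N$ means that
\begin{equation}\label{eq:rational}
(d-1)d^ND=2E_1-E_2.
\end{equation}
In particular, $D$ is a $\QQ$-divisor defined over $k$. For $v\in M_k$ and $t\in X(\kbar_v)\setminus Z$, Lemma~\ref{lem:lower} applied to $f_t$ and $P_N(t)$ reads
\begin{equation}\label{eq:local lower}
(d-1)d^N\hl_{f_t,v}(P_t)\geq 2\log|\Phi_1(t)|_v-\log|\Phi_2(t)|_v-2(d-1)\log(2d)_v.
\end{equation}
Summing over all places, and using \eqref{eq:functorial} and \eqref{eq:rational}, we obtain
\[\h_{f_t}(P_t)\geq \frac{2h_{E_1}(t)-h_{E_2}(t)}{(d-1)d^N}-O(1)=h_D(t)-O(1).\]

\smallskip
\emph{The upper bound.} Take $g$ and $\delta$ from Lemma~\ref{lem:g}. By Lemma~\ref{lem:growth}, the number
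\[C_v=(d+1)_v\max\{1,\|a_0\|_v,\dots,\|a_d\|_v\}\max\{1,\|P\|_v\}\]
is finite, and it equals $1$ for all but finitely many $v$. By \eqref{eq:trivial}, $\|P_n\|_v\leq C_v^{d^n}$.

Let $l_n,m_n\geq 0$ be the least integers with $P_n^*(\infty)\leq l_ng^*(0)+m_ng^*(\infty)$. They exist because $g(Z)\subseteq\{0,\infty\}$. Since $D=\delta g^*(\infty)$, \eqref{eq:D} shows that $l_n/d^n\to 0$ and $m_n/d^n\to\delta$. For $t\in X(\kbar_v)$ with $g(t)\neq 0,\infty$, Lemma~\ref{lem:growth} gives
\begin{multline*}
\log^+|P_n(t)|_v\leq \log\bigl(2r(l_n+m_n+1)\bigr)+d^n\log C_v\\
+m_n\log^+|g(t)|_v+l_n\log^+|1/g(t)|_v.
\end{multline*}
Keeping $t$ fixed, divide by $d^n$ and let $n\to\infty$. This leaves
\begin{equation}\label{eq:local upper}
\hl_{f_t,v}(P_t)\leq\delta\log^+|g(t)|_v+\log C_v.
\end{equation}
Summing over all places, and using \eqref{eq:functorial}, we conclude that
\[\h_{f_t}(P_t)\leq\delta h(g(t))+O(1)=h_D(t)+O(1).\qedhere\]
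\end{proof}

The corollary is deduced by Lang's argument, as in \cite{ingram}.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $h=h_\eta$ with $\deg\eta=1$. By Theorem~\ref{th:main}, the error term is $h_E(t)+O(1)$, where $E=D-\h_f(P)\eta$ has degree $0$. The height of a divisor of degree $0$ is $O(h(t)^{1/2})$ as $h(t)\to\infty$ \cite[Proposition~5.4, p.~115]{lang}. On $\PP^1$, a multiple of $E$ is principal, so $h_E$ is bounded.
\end{proof}

\section{Proof of Theorem~\ref{th:local}}\label{sec:local}

We need the local form of \eqref{eq:functorial}, which is due to Weil; see \cite[Chapter~10]{lang} or \cite[Theorem~2.2.11 and Remark~2.2.13]{bg}. Let $\Psi_i$ be finitely many tuples over $K$, each with first entry $1$, and let $e_i\in\QQ$ satisfy $\sum_i e_i\log|\Psi_i|_\beta=0$ for every $\beta\in X(\kbar)$. Then, away from the poles of the entries, $\sum_i e_i\log|\Psi_i(t)|_v$ is bounded for each $v\in M_k$ and is identically zero for all but finitely many $v$.

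\begin{proof}[Proof of Theorem~\ref{th:local}]
The term $\delta\log^+|g|_v$ is read as $0$ when $\delta=0$. By Weil's result, the first assertion does not depend on the choice of $g$, so we prove it for the $g$ of Section~\ref{sec:proof}. Where $g(t)\neq0,\infty$, \eqref{eq:local upper} bounds $\Delta_v$ from above. It is bounded from below by \eqref{eq:local lower}, since \eqref{eq:rational} lets us apply Weil's result to $\Phi_1$, $\Phi_2$ and $(1,g)$. Both bounds are $0$ for all but finitely many $v$. The finitely many remaining $t\notin Z$ are algebraic over $k$, and at each of them $\Delta_v(t)$ is finite for all $v$ and zero for all but finitely many.

For the second assertion we follow the argument of \cite[\S2]{fg}, with $g$ as in the statement. Fix $v$ and $\beta\in\Supp(D)$, so that $|P_n|_\beta\to\infty$. Replacing $P$ by $P_n$ multiplies $\delta$ and $\Delta_v$ by $d^n$. Writing $w=a_dP^{d-1}$, we may therefore assume that $1/w$ and all the $b_i/w$ vanish at $\beta$. After the conjugation in the proof of Lemma~\ref{lem:lower}, the hypothesis of \eqref{eq:escape} and \eqref{eq:telescope} then holds for $P$ with respect to $|\cdot|_\beta$. It also holds for $P_t$ with respect to $|\cdot|_v$, for all $t$ in a punctured neighbourhood of $\beta$, on which we may assume that $|g(t)|_v>1$.

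The first of these facts gives $\log|w|_\beta=(d-1)\hl_{f,\beta}(P)=(d-1)\delta\log|g|_\beta$. So if $e\geq1$ is an integer with $e\delta\in\ZZ$, then $u=w^e/g^{e(d-1)\delta}$ has neither a zero nor a pole at $\beta$. The second gives
\[\Delta_v(t)=\frac{\log|u(t)|_v}{e(d-1)}+\sum_{n\geq0}d^{-n-1}\log|\rho_n(t)|_v,\qquad \rho_n=\frac{P_{n+1}}{a_dP_n^d},\]
with $|\rho_n(t)-1|_v<1/(2)_v$ for all $n$. If $v$ is non-archimedean, the series vanishes and $|u|_v$ is constant near $\beta$. If $v$ is archimedean, the series is a uniformly convergent sum of bounded harmonic functions. Then $\Delta_v$ is harmonic and bounded on a punctured disc about $\beta$, so it extends harmonically across $\beta$.
\end{proof}

\begin{remark}
Let $S$ be a finite set of places, containing the archimedean ones, outside which $\Delta_v\equiv0$, and let $\phi:S\to\Supp(D)$ be any map. If $t\in X(k)\setminus Z$ is $v$-adically close enough to $\phi(v)$ for each $v\in S$, then with $n_v=[k_v:\QQ_v]/[k:\QQ]$ we have
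\[\h_{f_t}(P_t)=\delta h(g(t))+\sum_{v\in S}n_v\Delta_v(\phi(v))+\sum_{v\mid\infty}n_v\bigl(\Delta_v(t)-\Delta_v(\phi(v))\bigr).\]
Harmonic functions are real-analytic, so this is the expansion of \cite[Theorem~4]{ingram}. We do not reprove the further statements in \cite{ingram} about the coefficients of these expansions, nor the continuity of $\Delta_v$ at degenerate parameters outside $\Supp(D)$, which is proved in \cite{fg}.
\end{remark}

\end{document}
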